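# De Giorgi's reverse approximation conjecture in Banach spaces, for nonsmooth energies, and for the JKO scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Giorgi conjectured that the solutions of a gradient flow are exactly the minimizing movements of energies perturbed by functions with vanishing Lipschitz constants. Fleissner and Savaré proved this for $C^1$ energies on finite-dimensional Euclidean spaces. We prove it for $C^1$ energies on every Banach space, and for a large class of nonsmooth, nonconvex energies on Hilbert, Hadamard and Wasserstein spaces. This includes parabolic equations without uniqueness. No compactness is assumed, and the perturbed scheme has exactly one discrete solution. We also show that the statement fails for the maximum of two $C^1$ functions on a three-dimensional normed space.

## 1. Introduction

Throughout, $(X,d)$ is a complete metric space. The energy $\phi:X\to(-\infty,\infty]$ is lower semicontinuous (l.s.c.) and satisfies $\phi\ge -C(1+d^2(\cdot,o))$ for some $C$ and some $o\in X$. Its slope at $x\in\operatorname{dom}\phi$ is
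$$|\partial\phi|(x)=\limsup_{y\to x}\frac{(\phi(x)-\phi(y))_+}{d(x,y)}.$$
A *gradient flow* is a continuous curve $u:[0,\infty)\to\operatorname{dom}\phi$ such that $g=|\partial\phi|\circ u$ satisfies
$$d(u(s),u(t))\le\int_s^t g,\qquad \phi(u(s))-\phi(u(t))=\int_s^t g^2\qquad(0\le s\le t).\tag{1}$$
These are the curves of maximal slope of [1] satisfying the energy identity. For a $C^1$ function on a Hilbert space, (1) is equivalent to $u'=-\nabla\phi(u)$.

For a functional $E$ and a time step $\tau>0$, write
$$E^x(y)=E(y)+\frac{d^2(x,y)}{2\tau}.$$
An *orbit* of $E$ is a sequence $(x_n)$ such that $E(x_0)<\infty$ and each $x_n$ minimizes $E^{x_{n-1}}$. Its *interpolant* is $U(t)=x_{\lceil t/\tau\rceil}$.

Call a family $\psi_\tau:X\to\mathbb R$, $0<\tau<\tau_0$, *admissible* if $\operatorname{Lip}\psi_\tau\to0$ as $\tau\to0$. Its *generalized minimizing movements* from $u_0$ are the pointwise limits, along sequences $\tau_j\to0$, of interpolants of orbits of $\phi+\psi_{\tau_j}$ starting at $u_0$.

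### Previous results

De Giorgi [3, Conjecture 1.1] conjectured that, for Lipschitz $\phi\in C^1(\mathbb R^n)$, the gradient flows are exactly the generalized minimizing movements of admissible families. Gianazza, Gobbino and Savaré [8, 9] treated a weaker form that allows approximate minimizers.

Fleissner and Savaré [6] proved the conjecture on finite-dimensional Euclidean spaces, for $C^1$ energies with a quadratic lower bound, with convergence of all discrete solutions. On infinite-dimensional Hilbert spaces they treated only the *minimal* solutions of $C^1$ energies, and in general only the scheme on bounded time intervals. Minimal solutions spend no time at critical points, except after stopping for good. The passage to general solutions in [6] uses Whitney's extension theorem and requires finite dimension.

Fleissner [5] extended the structure theory of minimal solutions to metric spaces. To my knowledge, the results of [6] remain the best available on reverse approximation by Lipschitz perturbations in the absence of uniqueness.

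### New results

We consider two alternative hypotheses.

**(A)** $X$ is a real Banach space and $\phi\in C^1(X)$.

**(B)** For every $w\in\operatorname{dom}\phi$ and $\eta>0$ there is a ball centred at $w$ with the following property. For all $x,y_0,y_1\in\operatorname{dom}\phi$ in the ball, there are $D\ge0$ and a $D$-Lipschitz curve $(y_\theta)_{\theta\in[0,1]}$ from $y_0$ to $y_1$ such that
$$d^2(x,y_\theta)\le(1-\theta)d^2(x,y_0)+\theta d^2(x,y_1)-\theta(1-\theta)D^2,\tag{B1}$$
$$\phi(y_\theta)\le(1-\theta)\phi(y_0)+\theta\phi(y_1)+\eta\,\theta(1-\theta)D.\tag{B2}$$

Hypothesis (B) is modelled on [1, Assumption 4.0.1]. The quadratic convexity defect used there is replaced by the first-order defect of approximate convexity [12], which allows nonuniqueness.

**Theorem 1.** *Assume (A) or (B). For a curve $u:[0,\infty)\to X$ with $u(0)=u_0\in\operatorname{dom}\phi$, the following are equivalent.*

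1. *$u$ is a gradient flow.*
2. *$u$ is a generalized minimizing movement of some admissible family.*
3. *There is an admissible family such that each $\phi+\psi_\tau$ has exactly one infinite orbit from $u_0$, and its interpolant converges to $u$ locally uniformly on $[0,\infty)$ as $\tau\to0$.*

Case (A) settles the infinite-dimensional problem left open in [6]. It needs no separability, reflexivity or smoothness of the norm. Case (B) includes the following settings, as verified in Section 6.

* **Hilbert spaces.** Take $\phi=\Psi+F$, with $\Psi$ convex and l.s.c. and $F\in C^1$. By the chain rule [2, Lemme 3.3], every $H^1_{\rm loc}([0,\infty))$ solution of $u'+\partial\Psi(u)+\nabla F(u)\ni0$ is a gradient flow. An example is the Dirichlet problem for $u_t=\Delta u+f(u)$ on a bounded domain, with $f$ continuous and of at most linear growth. Uniqueness can fail for this equation [7].
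* **Hadamard spaces.** Take any $\phi$ that is approximately convex along geodesics.
* **The Wasserstein space $\mathcal P_2(\mathbb R^n)$.** Take
$$\phi(\mu)=\Psi(\mu)+\int V\,d\mu+\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y),\tag{2}$$
where $\Psi$ is l.s.c. and convex along generalized geodesics, and $V,W\in C^1$ have gradients of at most linear growth. This covers the JKO scheme [10] for Fokker–Planck, aggregation and aggregation–diffusion equations with $C^1$ potentials.

**Corollary 2.** *Assume (A) or (B), with $X$ separable. Let $\mathcal C$ be any nonempty set of gradient flows from $u_0$. There is an admissible family whose generalized minimizing movements from $u_0$ form exactly the locally uniform closure of $\mathcal C$.*

Hypothesis (A) allows any norm, and (B) allows nonsmooth energies. One cannot allow both.

**Theorem 3.** *There are a norm on $\mathbb R^3$, a Lipschitz function $\phi$ that is the maximum of two $C^1$ functions, and a line through $0$ with the following properties. Some gradient flow from $0$ leaves the line immediately. For every $\tau>0$ and every $\psi$ with $\operatorname{Lip}\psi<1/4$, all orbits of $\phi+\psi$ from $0$ stay on the line.*

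### Method

From [6] we take the reduction to minimal solutions and, in case (A), penalization by the distance to a finite set. There are two main new ingredients. The first is a penalization that is a Lyapunov function for the scheme it generates (Section 3.1). The second is a "clock", which inserts any prescribed number of steps into a slow orbit (Section 4). The Lipschitz cost of the clock does not depend on the number of steps. Its construction is purely metric and replaces Whitney's theorem.

## 2. Preliminaries

We use Ekeland's principle [4] in the following form. If $f$ is l.s.c. and bounded below on a complete metric space, $f(z)<\infty$ and $\lambda>0$, then there is $y$ with
$$f(y)+\lambda d(y,z)\le f(z),\qquad f\ge f(y)-\lambda d(\cdot,y).$$
In Sections 2–5 we assume (A) or (B).

### Local convexity

Taking $x=y_0$ in (B1) forces $D=d(y_0,y_1)$, so the curve is then a geodesic. In case (A) we use segments. In both cases, any $y_0,y_1\in\operatorname{dom}\phi$ close enough to $w$ are therefore joined by a constant-speed geodesic with
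$$\phi(y_\theta)\le(1-\theta)\phi(y_0)+\theta\phi(y_1)+\eta\,\theta(1-\theta)d(y_0,y_1).\tag{3}$$
For compact $K\subset\operatorname{dom}\phi$, a covering argument gives a nondecreasing function $\omega_K$, defined for small $r>0$, with $\omega_K(0+)=0$ and the following property. In every closed ball of radius $r$ centred in $K$, (3) holds with $\eta=\omega_K(r)$. In case (B), so do (B1)–(B2).

Letting $\theta\to0$ in (3) gives
$$\phi(y_1)\ge\phi(y_0)-(|\partial\phi|(y_0)+\eta)\,d(y_0,y_1).\tag{4}$$
It follows that $|\partial\phi|$ is l.s.c. on $\operatorname{dom}\phi$. Moreover, every absolutely continuous curve $w$ in $\operatorname{dom}\phi$, with metric speed $|w'|$, satisfies
$$|\phi(w(s))-\phi(w(t))|\le\int_s^t|\partial\phi|(w)\,|w'|.\tag{5}$$
Indeed, by [1, Theorem 1.2.5], (5) holds for any l.s.c. function if the slope is replaced by the global slope $\sup_{y\ne x}(\phi(x)-\phi(y))_+/d(x,y)$. Apply this on small closed balls, use (4), and let $\eta\to0$.

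### Orbits

For an orbit, put $v_n=d(x_{n-1},x_n)/\tau$ and $\bar v(t)=v_{\lceil t/\tau\rceil}$.

Fix $u_0$ and $T$. For small $\tau$ and $\operatorname{Lip}\psi\le1$, orbits of $E=\phi+\psi$ from $u_0$ satisfy the standard bounds
$$d(x_n,u_0)+|\phi(x_n)|+\sum_{k\le n}\tau v_k^2\le C,\qquad d(U(s),U(t))\le C\sqrt{|t-s|+\tau},\tag{6}$$
for $n\tau,s,t\le T+1$, uniformly in $\tau$ and $\psi$. To see this, put $r_n=d(x_n,u_0)$. Then
$$\sum_{k\le n}\tau v_k^2\le2(E(u_0)-E(x_n))\le C(1+r_n^2),\qquad r_n^2\le2\sum_{k\le n}\tau v_kr_k,$$
and Young's inequality and the discrete Gronwall lemma give (6).

The quadratic lower bound also localizes the minimization. If $x$ ranges over a bounded set on which $\phi$ is bounded above, then for small $\tau$
$$\phi^x(y)\le\phi(x)+1+d(x,y)\quad\Longrightarrow\quad d(x,y)\le C\sqrt\tau.\tag{7}$$

The next lemma follows the usual argument of [1].

**Lemma 4.** *Let $\tau_j\to0$ and $\operatorname{Lip}\psi_j\to0$. Suppose that interpolants $U_j$ of orbits of $\phi+\psi_j$ from $u_0$ converge pointwise on $[0,T]$ to $w$. Then the convergence is uniform, $w$ satisfies (1) on $[0,T]$, and $\bar v_j\to g:=|\partial\phi|\circ w$ in $L^2(0,T)$.*

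*Proof.* By (6), the convergence is uniform and $w$ is a continuous curve in $\operatorname{dom}\phi$. For some $\eta_j\to0$ and all $1\le n\le\lceil T/\tau_j\rceil$,
$$|\partial\phi|(x_n)\le v_n+\eta_j,\qquad \phi(x_{n-1})-\phi(x_n)\ge\tau_j(v_n^2-\eta_jv_n).$$
The first inequality follows directly from the minimality of $x_n$. For the second, compare $x_n$ with the point $y_\theta$ on the geodesic (3) from $x_n$ to $x_{n-1}$, and let $\theta\to0$.

Pass to any subsequence along which $\bar v_j$ has a weak $L^2$ limit $\bar v$. Then $|w'|\le\bar v$ a.e. Lower semicontinuity of the slope and Fatou's lemma give $g\le\bar v$ a.e. Summing the second inequality and using (5), we get
$$\int_0^T\bar v^2\le\limsup_j\int_0^T\bar v_j^2\le\phi(u_0)-\phi(w(T))\le\int_0^Tg|w'|\le\int_0^T\bar v^2.$$
Hence $g=|w'|=\bar v$ a.e., and the convergence is strong. Equality on $[0,T]$, together with (5), gives the energy identity on every subinterval. ∎

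Call a step $x_{n-1}\to x_n$ *sharp* for $E$ if, for some $c>0$,
$$E^{x_{n-1}}(y)\ge E^{x_{n-1}}(x_n)+c\min\{1,d(y,x_n)\}\qquad\text{for all }y.$$
A finite or infinite orbit is sharp if each of its steps is. An infinite sharp orbit is the only infinite orbit with its initial point.

Ekeland's principle was used in [11] to relax the scheme in the absence of compactness. We use it to produce exact minimizers.

**Lemma 5.** *Let $E$ be l.s.c., with $E^x$ bounded below for every $x$. Let $x_0,\dots,x_M$ be a sharp orbit, where $M=0$ is allowed, and let $\delta>0$. There is $\chi$ with $0\le\chi\le\delta$ and $\operatorname{Lip}\chi\le\delta$ such that this orbit extends to an infinite sharp orbit of $E+\chi$.*

*Proof.* We may assume that $\delta$ is smaller than the sharpness constants of the given steps. Put $\bar d=\min\{1,d\}$, $\delta_n=4^{-n}\delta$ and $E_M=E$. For $n>M$, Ekeland's principle in $(X,\bar d)$ gives $x_n$ minimizing $E_{n-1}^{x_{n-1}}+\delta_n\bar d(\cdot,x_n)$. Set $E_n=E_{n-1}+2\delta_n\bar d(\cdot,x_n)$.

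Step $n$ is sharp for $E_n$ with constant $\delta_n$. The later additions have total $\bar d$-Lipschitz constant at most $2\delta_n/3$. Thus $\chi=\sum_{n>M}2\delta_n\bar d(\cdot,x_n)$ works. ∎

Call a curve $u$ *approximable* if, for all $T,\varepsilon>0$ and all sufficiently small $\tau$, there are $\psi$ with $\operatorname{Lip}\psi\le\varepsilon$ and an infinite sharp orbit of $\phi+\psi$ from $u(0)$ such that
$$\sup_{[0,T]}d(U,u)\le\varepsilon.$$
By a diagonal choice, an approximable curve satisfies statement 3 of Theorem 1, with sharp orbits. Locally uniform limits of approximable curves with a common initial point are approximable.

## 3. Following a trajectory

Fix a gradient flow $u$ and $T>0$. Choose $S\ge T+1$ so that one of the following holds:

* (I) $\phi(u(S))<\phi(u(T))$;
* (II) $u$ is constant on $[T,\infty)$.

Put $N=\lceil T/\tau\rceil$. We first construct orbits that stay near the trajectory of $u$ and do not lag behind it.

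**Proposition 6.** *Let $0<\varepsilon<1/2$. For all small $\tau$ there are $\psi$ with $\operatorname{Lip}\psi\le2\varepsilon$, an infinite sharp orbit of $\phi+\psi$ from $u(0)$, and $n_*\le N$ such that*
$$\operatorname{dist}\big(x_n,u([n\tau,S])\big)\le\varepsilon\qquad(n\le n_*).$$
*Moreover, either $n_*=N$, or (I) holds and $d(x_{n_*},u(S))\le\varepsilon$.*

### 3.1. Proof under (B)

Let $\omega=\omega_K$ for $K=u([0,S+1])$. For $x,p\in\operatorname{dom}\phi$, define $q_\tau(x)=\phi(x)-\inf\phi^x\ge0$, and define $R_\tau(x,p)\ge0$ by
$$R_\tau(x,p)^2=2\tau\big(\phi^x(p)-\inf\phi^x\big)=d^2(x,p)+2\tau\big(\phi(p)-\phi(x)+q_\tau(x)\big).\tag{8}$$

**Step 1: a convexity estimate.** Suppose that (B) holds with constant $\eta$ in a ball containing $x$, $p$ and a minimizing sequence $(j_k)$ of $\phi^x$. Let $y^k_\theta$ be the curve from $j_k$ to $p$ with base point $x$, and let $D_k$ be its constant. By (B1), the $D_k$ are bounded. Along any subsequence with $D_k\to D$, (B1) and (B2) give
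$$0\le\limsup_k\big(\phi^x(y_\theta^k)-\inf\phi^x\big)\le\theta\frac{R^2}{2\tau}-\theta(1-\theta)\Big(\frac{D^2}{2\tau}-\eta D\Big),\tag{9}$$
where $R=R_\tau(x,p)$. Dividing by $\theta$ and letting $\theta\to0$ yields
$$D\le R+2\eta\tau,\qquad\text{and hence}\qquad\limsup_k d(j_k,p)\le R+2\eta\tau.\tag{10}$$

**Step 2: an approximate evolution variational inequality.** We claim that for a.e. $t\in(0,S+1)$, all small $r>0$, and all $x\in\operatorname{dom}\phi$ with $d(x,u(t))\le r$, the upper right derivative satisfies
$$\frac{d^+}{dt}d^2(u(t),x)\le2\big(\phi(x)-\phi(u(t))\big)+4r\omega(r).\tag{11}$$
Let $t$ be a Lebesgue point of $g^2$ and put $p=u(t)$. Consider a time step $h\to0$. By (7) and the definition of the slope, $q_h(p)\le hg(t)^2/2+o(h)$. Then (1) and (8) give
$$R_h(p,u(t+h))=o(h),\qquad R_h(p,x)^2\le d^2(p,x)+2h(\phi(x)-\phi(p))+O(h^2).$$
Apply (10) twice to the same minimizing sequence of $\phi^p$. For the endpoint $u(t+h)$ use a ball about $p$ of radius $O(\sqrt h)$. For the endpoint $x$ use the ball about $p$ of radius $r$. The triangle inequality gives
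$$d(u(t+h),x)\le R_h(p,x)+2h\omega(r)+o(h).$$
Squaring proves (11).

**Step 3: one step of the scheme.** Put $\rho=\tau^{1/4}$ and $d_\rho=\max\{d,\rho\}$. Fix $r_0\in(0,\varepsilon/2]$ with $\omega(2r_0)\le\varepsilon/48$. Let $x$ obey the energy bound in (6), let $s\in[0,S]$, and assume
$$a:=d_\rho(x,u(s))\le r_0.$$
Put $p=u(s+\tau)$ and $\sigma(x)=\tau q_\tau(x)/\rho+6\tau\omega(4\rho)$. We claim that for small $\tau$, uniformly in $x$ and $s$,
$$I:=\inf_z\Big\{\frac{\phi^x(z)-\inf\phi^x}{\varepsilon}+d_\rho(z,p)\Big\}\le a+\sigma(x)-\frac{\varepsilon\tau}{8}\mathbf 1_{\{a>2\rho\}}.\tag{12}$$

Let $\eta=\omega(2a)\le\varepsilon/48$. On $[s,s+\tau]$ we have $d(x,u(t))\le a+C\sqrt\tau\le2a$ and $\phi(u(t))\ge\phi(p)$. Integrating (11) and using (8), we obtain
$$R_\tau(x,p)^2\le a^2+8a\eta\tau+2\tau q_\tau(x).$$
Consequently
$$R_\tau(x,p)+2\eta\tau\le B:=a+6\eta\tau+\tau q_\tau(x)/\rho.$$
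By (7), Step 1 applies in the ball of radius $2a$ about $u(s)$, and it gives $D\le B$. Testing with $z=j_k$ shows that
$$I\le\max\{D,\rho\}\le B.$$
This proves (12) when $a\le2\rho$.

Now let $a>2\rho$. Since $6\eta\le\varepsilon/8$, it suffices to show that $I\le B-\varepsilon\tau/4$. If $D\le B-\varepsilon\tau/4$, this follows from the last display. Otherwise $0\le B-D<\varepsilon\tau/4$ and $D\ge\rho+\varepsilon\tau$. Test with $z=y_\theta^k$ for $\theta=\varepsilon\tau/D$. Then $\limsup_k d_\rho(y^k_\theta,p)\le D-\varepsilon\tau$, and (9) gives
$$I\le\frac{B^2}{2D}+\frac{D-\varepsilon\tau}{2}+\eta\tau=B+\frac{(B-D)^2}{2D}-\frac{\varepsilon\tau}{2}+\eta\tau\le B-\frac{\varepsilon\tau}{4}.$$
This proves (12).

**Step 4: the penalization.** Fix $0<\kappa\le\varepsilon/8$ with $\kappa S\le r_0/2$. Define the $1$-Lipschitz function
$$\Lambda(x)=\min_{0\le s\le S}\{d_\rho(x,u(s))-\kappa s\}.$$
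Lemma 5, with $\delta=\varepsilon\tau^2$, gives $\psi=\varepsilon\Lambda+\chi$ and an infinite sharp orbit of $E=\phi+\psi$ from $u(0)$. By minimality of $x_{n+1}$, for every $z$,
$$\Lambda(x_{n+1})\le\frac{\phi^{x_n}(z)-\inf\phi^{x_n}}{\varepsilon}+\Lambda(z)+\tau^2.\tag{13}$$
Minimality and (7) also give $q_\tau(x_n)\le E(x_n)-E(x_{n+1})+C\sqrt\tau$. By (6), the accumulated errors $\Sigma_n=\sum_{k<n}(\sigma(x_k)+\tau^2)$ therefore satisfy
$$\Sigma_N\le C\tau^{1/4}+C\omega(4\rho)\to0.$$

Let $s_n$ attain the minimum defining $\Lambda(x_n)$. In case (II), set $n_*=N$. In case (I), let $n_*$ be the first $n\le N$ with $s_n>S-\tau$, or $N$ if there is none. We prove by induction that
$$\Lambda(x_n)\le2\rho-\kappa n\tau+\Sigma_n\qquad(n\le n_*).\tag{14}$$
This holds for $n=0$. If it holds for $n$, then for small $\tau$
$$a:=d_\rho(x_n,u(s_n))\le2\rho+\Sigma_n+\kappa(s_n-n\tau)\le r_0.\tag{15}$$
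Let $n<n_*$ and $s'=\min\{s_n+\tau,S\}$. In both cases (I) and (II) we have $u(s')=u(s_n+\tau)$. Since $\Lambda(z)\le d_\rho(z,u(s'))-\kappa s'$, estimates (12) and (13) yield
$$\Lambda(x_{n+1})\le a-\kappa s'-\frac{\varepsilon\tau}{8}\mathbf 1_{\{a>2\rho\}}+\sigma(x_n)+\tau^2.$$
If $s'=s_n+\tau$ or $a>2\rho$, the first three terms sum to at most $\Lambda(x_n)-\kappa\tau$. Otherwise they sum to at most $2\rho-\kappa S\le2\rho-\kappa(n+1)\tau$. This proves (14).

Finally, (15) gives $d(x_n,u(s_n))\le\varepsilon/2$ and $s_n\ge n\tau-o(1)$, uniformly for $n\le n_*$. The proposition follows from the uniform continuity of $u$ on $[0,S]$. ∎

### 3.2. Proof under (A)

Put $M=\lceil S/\tau\rceil$ and $\gamma=\varepsilon/20$. All $o(1)$ terms refer to $\tau\to0$ and are uniform in $n$. Define
$$u_n=u(n\tau),\quad \xi_n=\phi'(u_n),\quad g_n=\|\xi_n\|,\quad w_n=\frac{u_{n+1}-u_n}{\tau},\quad Q_n(w)=\xi_n(w)+\frac{\|w\|^2}2.$$
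Since $u([0,S+1])$ is compact, $\phi'(y)=\xi_n+o(1)$ whenever $\|y-u_n\|=o(1)$. By (1), $\|w_n\|\le g_n+o(1)$ and $\xi_n(w_n)=-g_n^2+o(1)$. Also
$$Q_n(w)\ge-\tfrac12g_n^2+\tfrac12(\|w\|-g_n)^2.\tag{16}$$
Thus $Q_n(w_n)\le\inf Q_n+\alpha^2$ for some $0<\alpha=o(1)$. Ekeland's principle gives $\hat w_n$ with
$$\|\hat w_n-w_n\|\le\alpha,\qquad Q_n\ge Q_n(\hat w_n)-\alpha\|\cdot-\hat w_n\|.\tag{17}$$

**A corrected sample of $u$.** Call $n$ *fast* if $g_n\ge2\gamma$, and *slow* otherwise. Set $f_0=0$. For fast $n$, let $f_{n+1}=f_n+\tau(\hat w_n-w_n)$. For slow $n$, obtain $f_{n+1}$ by moving $f_n$ radially towards $0$ by the distance $\min\{\|f_n\|,\tau\sqrt\alpha\}$. Put $p_n=u_n+f_n$ for $n\le M$. Then
$$\|f_n\|\le(S+1)\alpha,\qquad p_{n+1}-p_n=\tau(w_n+o(1)),$$
and $p_{n+1}-p_n=\tau\hat w_n$ for fast $n$.

A run of slow indices of duration $(S+1)\sqrt\alpha+\tau=o(1)$ brings $f$ to zero. By uniform continuity of $g$, it follows that $f_n=f_{n+1}=0$ whenever $g_n\le\gamma$.

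Set $\delta_n=\phi(p_n)-\phi^{p_n}(p_{n+1})$. If $g_n\le\gamma$, then (1) gives $\delta_n\ge\frac12\int_{n\tau}^{(n+1)\tau}g^2$. If $g_n>\gamma$, then $\delta_n=\tau(g_n^2/2+o(1))>0$. So $\delta_n\ge0$, with equality only if $p_{n+1}=p_n$. In particular $\phi(p_n)$ is nonincreasing.

Apply Lemma 5 with $\delta$ smaller than $\alpha$ and than every nonzero $\delta_n$. We obtain
$$\psi=\varepsilon\operatorname{dist}(\cdot,\{p_0,\dots,p_M\})+\chi$$
and an infinite sharp orbit of $\phi+\psi$ from $p_0=u(0)$.

**Claim.** *For $n<M$, every minimizer $y$ of $(\phi+\psi)^{p_n}$ equals $p_m$ for some $m>n$.*

By (7), $\|y-p_n\|=O(\sqrt\tau)$. On balls of this size about $p_n$, the function $\phi+\chi-\xi_n$ has Lipschitz constant $o(1)$. Comparing $y$ with $p_n$ gives $\|y-p_n\|\le(2g_n+o(1))\tau$. Let $p_m$ be a sample point nearest to $y$. Then $\|p_m-p_n\|\le(4g_n+o(1))\tau$.

Suppose that $n$ is slow. On the segment from $y$ to $p_m$, the function $\phi^{p_n}+\chi$ has Lipschitz constant at most $5g_n+o(1)<\varepsilon$. Hence $y=p_m$. If $m\le n$, then
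$$\delta_m+\dots+\delta_n\le\phi^{p_n}(p_m)-\phi^{p_n}(p_{n+1})\le\delta.$$
All these $\delta_i$ must vanish, so $y=p_{n+1}$.

Suppose that $n$ is fast, and write $y=p_n+\tau w$. Comparison with $p_{n+1}$ gives
$$\tau\big(Q_n(w)-Q_n(\hat w_n)\big)+\varepsilon\|y-p_m\|\le o(1)\|y-p_{n+1}\|.$$
Together with (17), this implies
$$\varepsilon\|y-p_m\|\le o(1)\|y-p_{n+1}\|=o(\tau).\tag{18}$$
It also implies $Q_n(w)\le-g_n^2/2+o(1)$. By (16), $\|w\|=g_n+o(1)$ and $\xi_n(w)=-g_n^2+o(1)$. Therefore $\phi(p_m)=\phi(p_{n+1})+o(\tau)$. The nonincreasing sequence $\phi(p_i)$ drops by at least $\gamma^2\tau$ in each step adjacent to the index $n+1$. Thus $m=n+1$, and (18) forces $y=p_{n+1}$. This proves the claim.

The orbit therefore visits points $p_m$ with strictly increasing indices until the index reaches $M$. In case (II) it then stays there, because $p_{M-1}=p_M$, and we take $n_*=N$. In case (I), let $n_*$ be the smaller of $N$ and the step at which the index reaches $M$. Since $\|p_m-u(m\tau)\|=o(1)$, the proposition follows. ∎

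### 3.3. Minimal flows

Following [5, 6], call a gradient flow *minimal* if, for some $T_*\in[0,\infty]$, we have $g>0$ a.e. on $(0,T_*)$ and $u$ is constant on $[T_*,\infty)$.

**Proposition 7.** *Every minimal gradient flow is approximable.*

*Proof.* We begin with a comparison. Suppose that $w$ satisfies (1) on $[0,t_*]$, that $w(0)=u(0)$, and that $w(t)\in u([t,S])$ for each $t$. We show that $w=u$ on $[0,t_*]$.

By (1), $\phi$ is injective on $u([0,S])$. On this set we can write $|\partial\phi|=G\circ\phi$ with $G$ Borel. Let $H=G^{-2}$ where $0<G<\infty$, and $H=0$ elsewhere. The change of variables formula for monotone absolutely continuous functions gives
$$\int_{\phi(w(t))}^{\phi(u(0))}H\le t,\qquad\int_{\phi(u(s))}^{\phi(u(0))}H=\min\{s,T_*\}.$$
If $w(t)=u(s)$ with $s\ge t$, then $\min\{s,T_*\}\le t$. Hence $u(s)=u(t)$, as required.

Now suppose that approximability fails, for some $T$ and $\varepsilon$, along a sequence $\tau_j\to0$. After passing to a subsequence, we can apply Proposition 6 at step $\tau_j$ with parameters $\varepsilon_j\to0$. We may also assume that the corresponding times $n_*\tau_j$ converge to some $t_*\in[0,T]$.

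By (6) and compactness of $u([0,S])$, the Arzelà–Ascoli argument gives a subsequence of the interpolants that converges uniformly on $[0,t_*]$. Its limit $w$ satisfies $w(t)\in u([t,S])$. Lemma 4 and the comparison show that $w=u$ on $[0,t_*]$.

If $t_*<T$, then (I) holds and $u(t_*)=u(S)$, which is impossible. So $t_*=T$, and this contradicts the choice of $\tau_j$. ∎

## 4. Inserting a pause

The following lemma holds in every complete metric space.

**Lemma 8 (clock).** *Let $x_0,\dots,x_M$ be a sharp orbit of an l.s.c. functional $E$. Let $1\le k<M$, and suppose that $a=x_k$ and $b=x_{k+1}$ are distinct. Assume that:*

* *$v_k,v_{k+1}\le\gamma$;*
* *$a$ and $b$ are joined by a geodesic on which $E\le E(a)$;*
* *$E+d^2(a,\cdot)/(4\tau)$ is bounded below.*

*Then for every $N\ge1$ there are points $y_1,\dots,y_N$ within distance $\gamma\tau$ of $a$, and a function $\chi$ with $\operatorname{Lip}\chi\le132\gamma$, such that*
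$$x_0,\dots,x_k,\ y_1,\dots,y_N,\ x_{k+1},\dots,x_M$$
*is a sharp orbit of $E+\chi$.*

*Proof.* Replace $d$ by $d/(\gamma\tau)$ and $E$ by $(E-E(a))/(\gamma^2\tau)$. We may then assume $\tau=\gamma=1$ and $E(a)=0$. Since $a$ minimizes $E^{x_{k-1}}$ and $d(x_{k-1},a)\le1$,
$$E(y)\ge-2d(y,a)\qquad\text{if }d(y,a)\le1.\tag{19}$$
Put $\ell=d(a,b)\in(0,1]$ and $\Delta=-E^a(b)$. Sharpness and (19) give $0<\Delta\le2$.

**Step 1: make staying at $a$ as good as moving to $b$.** Set
$$F=E+\min\big\{\Delta,\ 2\operatorname{dist}(\cdot,\{x_0,\dots,x_k\})\big\}.$$
If $j\le k$ and $d(y,x_j)\le1$, then $E(y)+2d(y,x_j)\ge0$. For $j=k$ this is (19). For $j<k$ it follows from $E^{x_j}(y)\ge E(x_{j+1})\ge0$. Hence
$$F\ge\min\{E+\Delta,0\}.\tag{20}$$
Steps $1,\dots,k$ remain sharp for $F$, because $F\ge E$ with equality at $x_0,\dots,x_k$.

For $n>k$ we have $E(x_n)+\Delta\le-\ell^2/2$, so (20) gives $F(x_n)=E(x_n)+\Delta$. For $n\ge k+2$ it follows that
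$$F^{x_{n-1}}\ge\min\{E^{x_{n-1}}+\Delta,0\},\qquad F^{x_{n-1}}(x_n)=E^{x_{n-1}}(x_n)+\Delta\le-\ell^2/2.$$
These steps therefore remain sharp too. At the remaining step,
$$F^a\ge0=F^a(a)=F^a(b).\tag{21}$$

**Step 2: choose the points.** Let $h>0$ be small. Constants in this proof may depend on the orbit and on $N$, but not on $h$. Put $h_0=0$ and $h_i=2^ih$ for $1\le i\le N$. Let $z_i$ be the point of the given geodesic at distance $h_i$ from $a$. Ekeland's principle in $\bar B(a,1)$ gives $y_i$ with
$$E(y_i)+122\,d(y_i,z_i)\le0,\qquad E\ge E(y_i)-122\,d(\cdot,y_i)\ \text{ on }\bar B(a,1).\tag{22}$$
By (19), $d(y_i,z_i)\le h_i/60$. In particular $y_0=a$.

Put $y_{-1}=x_{k-1}$, $y_{N+1}=b$ and $d_{i,j}=d(y_i,y_j)\le2$. We claim that, for small $h$,
$$d_{i,j}^2>\sum_{l=i}^{j-1}d_{l,l+1}^2\qquad(-1\le i,\quad i+2\le j\le N+1).\tag{23}$$
There are four cases.

* *$i\ge0$ and $j\le N$.* Each distance among $y_0,\dots,y_N$ is between $19/20$ and $21/20$ times the distance of the corresponding points $z$. Each gap $h_{l+1}-h_l$ in the sum is at most $h_j/2\le\frac23(h_j-h_i)$. So (23) follows from $\frac23(21/20)^2<(19/20)^2$.
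* *$i\ge0$ and $j=N+1$.* Here $d(y_i,b)-d(y_N,b)\ge h$, so $d_{i,N+1}^2-d_{N,N+1}^2\ge ch$. The other terms of the sum are $O(h^2)$.
* *$i=-1$ and $j\le N$.* Sharpness of $x_{k-1}\to a$ for $E$, together with $E(y_j)\le0$, gives $d_{-1,j}^2-d_{-1,0}^2\ge ch$. The other terms are $O(h^2)$.
* *$i=-1$ and $j=N+1$.* Minimality of $a$ gives $d_{-1,N+1}^2-d_{-1,0}^2\ge-2E(b)=\ell^2+2\Delta$. The other terms sum to $\ell^2+O(h)$.

**Step 3: choose the energy levels.** Define $e_0=0$ and
$$e_{j+1}=e_j-\tfrac12d_{j,j+1}^2-\nu\qquad(0\le j\le N).$$
If $\nu\in(0,h)$ is small enough, then for $-1\le i\le N$ and $0\le j\le N+1$,
$$e_j+\tfrac12d_{i,j}^2>m_i:=e_{i+1}+\tfrac12d_{i,i+1}^2\qquad\text{whenever }j\ne i+1.\tag{24}$$
For $j\le i$ this follows from $e_j\ge e_i=m_i+\nu$. For $j\ge i+2$ it follows from (23).

By (19), (21) and (22), the numbers $c_j=e_j-F(y_j)$, $0\le j\le N+1$, are $O(h)$. Define
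$$\zeta=\min\Big\{\beta,\ \min_{0\le j\le N+1}\big(c_j+130\,d(\cdot,y_j)\big)\Big\}.$$
Here $\beta\in(0,1/4)$ is chosen small first, and then $h\ll\beta$. We have $|\zeta|\le\beta$, and the $j$-th cone can lie below $\beta$ only in $B(y_j,\beta)$. The function $\chi=F+\zeta-E$ is $132$-Lipschitz.

**Step 4: the new steps are sharp.** Fix $-1\le i\le N$. On $B(y_j,\beta)$ we have $F\ge F(y_j)-124\,d(\cdot,y_j)$. This follows from (22) for $j\le N$ and from (21) for $j=N+1$. Also $\frac12d^2(y_i,y)\ge\frac12d_{i,j}^2-2d(y,y_j)$. Therefore, for $y\in B(y_j,\beta)$,
$$F^{y_i}(y)+c_j+130\,d(y,y_j)\ge e_j+\tfrac12d_{i,j}^2+d(y,y_j).\tag{25}$$

For the constant branch of $\zeta$ we have, for small $h$,
$$F^{y_i}+\beta\ge m_i+\beta/2\qquad\text{on }X.\tag{26}$$
If $i=-1$, this holds because $m_{-1}=\min F^{y_{-1}}$. If $i\ge0$, then $m_i<0$ and $\inf F^{y_i}\ge-Ch$. The latter bound follows from
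$$F^{y_i}\ge F^a-d(y_i,a)\,d(a,\cdot),\qquad F^a\ge\max\{0,\ d^2(a,\cdot)/4-C\}.$$

By (24)–(26), there is $c'>0$ such that
$$(F+\zeta)^{y_i}(y)\ge m_i+\min\{c',d(y,y_{i+1})\}\qquad\text{for all }y.$$
By definition of $\zeta$, the left side is at most $m_i$ at $y=y_{i+1}$. Hence $y_i\to y_{i+1}$ is sharp.

**Step 5: the other steps stay sharp.** Consider a step $x_{n-1}\to x_n$ with $n\notin\{k,k+1\}$. It is sharp for $F$.

We have $x_n\ne a$. For $n>k$ this holds because $E(x_n)<0$. For $n<k$, the equality $x_n=a$ would force $x_{n+1}=b$, whereas $E(x_{n+1})\ge0>E(b)$.

Fix $r\in(0,1)$ smaller than half of every nonzero distance among $x_0,\dots,x_M$. For small $\beta$, on $B(x_n,r)$ the function $\zeta$ is constant if $x_n\ne b$, and equals $\min\{\beta,c_{N+1}+130\,d(\cdot,b)\}$ if $x_n=b$. Thus $\zeta\ge\zeta(x_n)$ on this ball. Outside it, $\zeta-\zeta(x_n)\ge-2\beta$, which the sharpness margin of $F$ absorbs when $\beta$ is small. ∎

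**Proposition 9.** *Let $u$ be an approximable gradient flow, let $g(t_0)=0$, and let $P>0$. Then the gradient flow*
$$u^P(t)=\begin{cases}u(t),&t\le t_0,\\ u(t_0),&t_0\le t\le t_0+P,\\ u(t-P),&t\ge t_0+P\end{cases}$$
*is approximable.*

*Proof.* If $u$ is constant after $t_0$, then $u^P=u$. Otherwise replace $t_0$ by the last time at which $u$ equals $u(t_0)$. This does not change $u^P$.

Fix $\gamma,\delta\in(0,1)$. The set $\{t\in(t_0,t_0+\delta):0<g(t)<\gamma\}$ has positive measure. If it did not, (1) would give
$$\phi(u(t_0))-\phi(u(t))\ge\gamma\,d(u(t_0),u(t))>0\qquad(t_0<t<t_0+\delta),$$
contradicting $g(t_0)=0$. Choose $c>0$ such that $2c<g<\gamma-c$ on a subset of positive measure.

Take an admissible family whose sharp orbits converge to $u$. By Lemma 4, both $\bar v_\tau$ and $\bar v_\tau(\cdot+\tau)$ converge to $g$ in $L^2_{\rm loc}$. For every small $\tau$ there is therefore $k\ge1$ with
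$$t_0\le k\tau\le t_0+\delta+\tau,\qquad c\le v_k,v_{k+1}\le\gamma.$$
Put $E=\phi+\psi_\tau$ and $\ell=d(x_k,x_{k+1})$. Minimality gives $\phi(x_{k+1})-\phi(x_k)\le-\ell(c/2-o(1))$. Along the geodesic (3) from $x_k$ to $x_{k+1}$ we get
$$E(y_\theta)-E(x_k)\le-\theta\ell\,(c/2-o(1))\le0.$$
All hypotheses of Lemma 8 thus hold for small $\tau$.

Given $T>t_0+2$, apply Lemma 8 with $M=\lceil T/\tau\rceil$ and $N=\lceil P/\tau\rceil$. Extend the resulting orbit by Lemma 5. The total perturbation has Lipschitz constant at most $132\gamma+o(1)$. On $[0,T]$, the new interpolant is within $o(1)$ of the curve obtained by holding $u$ at $u(k\tau)$ for time $P$. That curve is uniformly close to $u^P$ when $\delta$ is small. Since $\gamma$ and $\delta$ are arbitrary, $u^P$ is approximable. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* The implication $3\Rightarrow2$ is trivial, and $2\Rightarrow1$ is Lemma 4. It remains to show that every gradient flow $u$ is approximable.

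Let $Z=\{t:g(t)=0\}$. If $Z$ is unbounded, then $u$ is the locally uniform limit of the gradient flows $u(\min\{\cdot,t_i\})$, with $t_i\in Z$ and $t_i\to\infty$. So we may assume that $Z$ is bounded, or that $u$ is eventually constant at a point of zero slope.

Put $z(t)=|[0,t]\setminus Z|$. Then $z$ is either onto $[0,\infty)$ or eventually constant. By (1),
$$d^2(u(s),u(t))\le\big(z(t)-z(s)\big)\big(\phi(u(s))-\phi(u(t))\big)\qquad(s\le t).$$
Hence $u=w\circ z$ for a continuous curve $w$, which we extend by a constant if $z$ is bounded. For Borel $f\ge0$,
$$\int_{z(s)}^{z(t)}f(|\partial\phi|\circ w)=\int_{[s,t]\setminus Z}f(g).$$
Taking $f(r)=r$, $f(r)=r^2$ and $f=\mathbf 1_{\{0\}}$ shows that $w$ is a minimal gradient flow. By Proposition 7, it is approximable.

Partition $[0,T]$ into finitely many intervals $I_i$ of length at most $\delta$. Whenever $|I_i\cap Z|>0$, choose $t_i\in I_i\cap Z$. Insert into $w$ a pause of length $|I_i\cap Z|$ at the point $w(z(t_i))=u(t_i)$, which has zero slope. By finitely many applications of Proposition 9, the resulting curve is approximable.

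This curve has the form $w\circ z_\delta$, where $z_\delta$ is nondecreasing and agrees with $z$ at the partition points. Thus $|z_\delta-z|\le\delta$ on $[0,T]$. Letting $\delta\to0$ and $T\to\infty$ shows that $u$ is approximable. ∎

*Proof of Corollary 2.* By separability, there is a sequence $u_k\in\mathcal C$ whose set of cluster points is $\overline{\mathcal C}$. Choose $\tau_k\downarrow0$ sufficiently fast. For $\tau\in(\tau_{k+1},\tau_k]$, use the perturbation given by approximability of $u_k$ with $T=k$ and $\varepsilon=1/k$.

Every cluster point of $(u_k)$ is then a generalized minimizing movement. Conversely, by Lemma 4 every generalized minimizing movement is a locally uniform limit of interpolants, and hence a cluster point of $(u_k)$. ∎

## 6. Verification of (B) in the examples

For $f\in C^1([0,1])$,
$$f(\theta)-(1-\theta)f(0)-\theta f(1)\le\theta(1-\theta)\operatorname{osc}f'.\tag{27}$$
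In Hilbert and Hadamard spaces, (B1) holds along geodesics with $D=d(y_0,y_1)$. Condition (B2) along these geodesics is the definition of approximate convexity. By (27), it holds for the sum of a convex function and a $C^1$ function on a Hilbert space.

Now consider (2) on $\mathcal P_2(\mathbb R^n)$. Convexity of $\Psi$ along generalized geodesics [1, Definition 9.2.4] means the following. Any three measures $x,y_0,y_1\in\operatorname{dom}\Psi$ are the laws of random vectors $Y,Y_0,Y_1$ such that:

* both $(Y,Y_0)$ and $(Y,Y_1)$ are optimal couplings;
* the law $y_\theta$ of $Y_\theta=(1-\theta)Y_0+\theta Y_1$ satisfies $\Psi(y_\theta)\le(1-\theta)\Psi(y_0)+\theta\Psi(y_1)$.

Examples are $0$, $\int\varrho\log\varrho$ and $\frac1{m-1}\int\varrho^m$ with $m>1$ [1, Proposition 9.3.9].

Put $D=\|Y_1-Y_0\|_{L^2}$. The curve $y_\theta$ is $D$-Lipschitz, and (B1) follows from the corresponding identity in $L^2$. For $f(\theta)=\mathbb E\,V(Y_\theta)$ we have
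$$\operatorname{osc}f'\le D\sup_{\theta,\theta'}\|\nabla V(Y_\theta)-\nabla V(Y_{\theta'})\|_{L^2}.$$
Suppose that $x,y_0,y_1$ lie within distance $r$ of a fixed measure $\mu$. Then $D\le4r$, and the law of $(Y_\theta,Y_{\theta'})$ is within Wasserstein distance $O(r)$ of the diagonal coupling of $\mu$. The function $(p,p')\mapsto|\nabla V(p)-\nabla V(p')|^2$ is continuous, has at most quadratic growth, and vanishes on the diagonal. So the supremum tends to $0$ uniformly as $r\to0$.

For the interaction term, apply the same argument to $W$ and $Y_\theta-\tilde Y_\theta$, where $(\tilde Y_0,\tilde Y_1)$ is an independent copy of $(Y_0,Y_1)$. Now (27) gives (B2).

## 7. Counterexamples

*Proof of Theorem 3.* Give $\mathbb R^3$ the norm
$$\|(s,a,b)\|=|s|+\max\{|a|,|b|\}.$$
Choose $\alpha\in C^1(\mathbb R)$ supported in $[0,1]$, with $\alpha(s)=s^3\sin(1/s)$ for small $s>0$. Put $\beta(s)=\int_0^s|\alpha'|$. Summing the oscillations of $\alpha$ gives $\beta(s)\ge cs^2$ for small $s>0$. Hence $\alpha/\beta\to0$ as $s\downarrow0$.

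Let $\zeta\in C_c^\infty(\mathbb R)$ vanish at $0$ and equal $1$ near $1$. Define
$$f(s,b)=\alpha(s)\,\zeta(b/\beta(s))\quad(s>0),\qquad f(s,b)=0\quad(s\le0).$$
As $s\downarrow0$, the function $f$ and both its partial derivatives tend to $0$ uniformly in $b$. So $f\in C_c^1(\mathbb R^2)$, and $f(s,0)=0$. Set
$$\phi(s,a,b)=-s-\tfrac12b+|a-f(s,b)|.$$
This function is Lipschitz and is the maximum of two $C^1$ functions.

**A gradient flow leaves the $s$-axis.** Let $\Gamma(s)=(s,\alpha(s),\beta(s))$ and $p=|\alpha'(s)|$. For $s>0$, the function $f$ coincides with $\alpha$ near $(s,\beta(s))$. Consider a unit direction $(\dot s,\dot a,\dot b)$ and put $m=\max\{|\dot a|,|\dot b|\}=1-|\dot s|$. The rate of decrease of $\phi$ at $\Gamma(s)$ in this direction is
$$\dot s+\tfrac12\dot b-|\dot a-\alpha'\dot s|\le1-\frac m2-\big(p(1-m)-m\big)_+\le\frac{1+p/2}{1+p}.$$
Equality holds in the direction of $\Gamma'(s)$, a vector of norm $1+p$. Solve
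$$s'=\frac{1+p(s)/2}{(1+p(s))^2},\qquad s(0)=0.$$
Then $u(t)=\Gamma(s(t))$ satisfies (1). Its third coordinate is positive for all $t>0$.

**Orbits stay on the $s$-axis.** Let $x=(s_0,0,0)$ and $y=(s_0+h,a,b)$, with $m=\max\{|a|,|b|\}>0$. The point $y'=(s_0+|h|+m,0,0)$ has the same distance from $x$ as $y$. Moreover,
$$\phi(y)-\phi(y')\ge|h|-h+\frac m2\ge\frac14\big(|h|-h+2m\big)=\frac14\|y-y'\|.$$
If $\operatorname{Lip}\psi<1/4$, then $y$ does not minimize $(\phi+\psi)^x$, whatever the value of $\tau$. ∎

This energy is approximately convex, being the maximum of two $C^1$ functions. So (B1) cannot be dropped from (B).

Condition (B2) cannot be dropped either. On $\mathbb R$, take $\phi(x)=\min\{2x,-x\}$. The curve $u(t)=t$ satisfies (1). If $x\le0<y$ and $\operatorname{Lip}\psi<1/2$, then $(\phi+\psi)^x(-y)<(\phi+\psi)^x(y)$. Thus every perturbed orbit from $0$ stays in $(-\infty,0]$.
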